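\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ricci}{\mathrm{Ric}}
\newcommand{\trace}{\mathrm{tr}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Uniqueness of $SO(n+1)$-invariant Einstein Metrics on Complex Projective Spaces and Quadrics of High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for all sufficiently large $n$, every $SO(n+1)$-invariant Einstein metric on $\CP^n$ is homothetic to the Fubini--Study metric. Cao-Labora and Rodr\'iguez-V\'azquez constructed inhomogeneous Einstein metrics with this symmetry for $3\leq n\leq 7$, and their numerical search found none for $n\geq 8$. Our result shows that such metrics exist for only finitely many $n$. The same uniqueness holds on the complex quadric $Q_n$. For every $n\geq 4$, we also show that the symmetric metric is the only invariant Einstein metric of non-negative sectional curvature on either manifold.
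\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Main Result}
A Riemannian metric $g$ is \emph{Einstein} if
\begin{equation}
\ricci(g)=\Lambda g
\end{equation}
for a constant $\Lambda$. When a compact group acts by isometries with orbits of codimension one on a closed manifold, this condition becomes a singular boundary value problem for ODEs. This article concerns the uniqueness of its solution on $\CP^n$.

Many Einstein metrics have been found through this reduction. B\"ohm \cite{Bo98} obtained infinitely many on each of $\mathbb{S}^5,\dots,\mathbb{S}^9$, and further examples on spheres of dimension $10$ to $13$ appear in \cite{NW,Wa}. On $\CP^n$, the homogeneous Einstein metrics are the Fubini--Study metric and, for odd $n$, Ziller's metric \cite{Zi}. Cao-Labora and Rodr\'iguez-V\'azquez \cite{CR} recently gave a computer-assisted construction of inhomogeneous ones for $3\leq n\leq 7$. For $n=4,6$ this answered Berger's question whether $\CP^n$ has a second Einstein metric. Their metrics are invariant under $SO(n+1)$. They report that numerically there is no such example for $n\geq 8$. For $n=2$, non-existence follows from Broder's classification \cite{Br}. Cohomogeneity one Einstein metrics on $\CP^n$ are also studied in \cite{AGG}.

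To our knowledge, the observation in \cite{CR} had not been proved for any $n\geq 8$. The obstructions of B\"ohm \cite{Bo99} and Chi \cite{Ch25} exclude all invariant Einstein metrics on a manifold, so they cannot apply to $\CP^n$. Here one has to isolate a single solution of a problem with three metric functions and two free parameters at each end.

Let $G=SO(n+1)$, and let $M$ be one of
\begin{equation}
\label{cases}
\text{I. } \CP^n,\qquad \text{II. } Q_n=\{[z]\in\CP^{n+1}\mid z_0^2+\dots+z_n^2=z_{n+1}^2\},
\end{equation}
where $G$ acts on the coordinates $z_0,\dots,z_n$. The orbits are listed below. The integer $k$ enters the boundary conditions.
\begin{center}
\begin{tabular}{l|lll}
\hline
Case & Principal isotropy $K$ & Singular orbits & $k$\\
\hline
I & $\mathbb{Z}_2\times SO(n-1)$ & $\mathbb{RP}^n$ and $Q_{n-1}$ & $2$\\
II & $SO(n-1)$ & $\mathbb{S}^n$ and $Q_{n-1}$ & $1$\\
\hline
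\end{tabular}
\end{center}
We call a metric on $M$ \emph{standard} if, up to scaling, it is isometric to the Hermitian symmetric metric.

\begin{theorem}
\label{main1}
There is an integer $N$ such that for all $n\geq N$, every $SO(n+1)$-invariant Einstein metric on $\CP^n$ or $Q_n$ is standard.
\end{theorem}

\begin{remark}
No curvature condition, extra symmetry or closeness to the standard metric is assumed. On the other hand, we do not reach the value $N=8$ suggested in \cite{CR} for $\CP^n$. The proof is effective, but the $N$ it gives is extremely large. The range $8\leq n<N$ remains open.
\end{remark}

Set $m=n-1$. We show in Section \ref{equation} that for $n\geq4$, an invariant Einstein metric has the form
\begin{equation}
\label{metric}
g=dt^2+h^2\theta^2+a^2\sum_{j=1}^m\sigma_j^2+b^2\sum_{j=1}^m\tau_j^2,\qquad 0<t<T.
\end{equation}
Here $\theta,\sigma_j,\tau_j$ are entries of the Maurer--Cartan form, $b$ vanishes at $t=0$, and $h$ vanishes at $t=T$. The standard metrics have $a>b$ on $(0,T)$. This property characterizes them, with no need for $n$ to be large.

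\begin{theorem}
\label{main2}
Let $n\geq 4$, and let $g$ be an $SO(n+1)$-invariant Einstein metric on $\CP^n$ or $Q_n$. If $a\neq b$ on $(0,T)$, then $g$ is standard. In particular, $g$ is standard if it has non-negative sectional curvature.
\end{theorem}

The ansatz \eqref{metric} and its K\"ahler subsystem have been studied in \cite{St,CGLP,DS}. Our proofs use two functions $U$ and $V$ that measure the failure of the K\"ahler condition and satisfy a homogeneous first order system. Sign conditions on functions of this kind were used by Chi \cite{Ch19} to trap Ricci-flat trajectories, with the $G_2$ condition in place of the K\"ahler condition. The proof of Theorem \ref{main2} is an argument of that type. For Theorem \ref{main1}, we derive a scalar second order equation for $V$ and construct a positive supersolution along an arbitrary Einstein metric. No computer is used.

\subsection{Organization}
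In Section \ref{setup}, we derive the ODE system and its boundary conditions, and we show that $V\equiv0$ only for standard metrics. Theorem \ref{main2} is proved in Section \ref{invariantsets}. Section \ref{high} proves Theorem \ref{main1} in three steps: the second order equation for $V$, an a priori bound on the size of the collapsing circle, and the construction of the supersolution.

\section{The Boundary Value Problem}
\label{setup}
From now on, $n\geq4$ and $g$ is a $G$-invariant Einstein metric on $M$. Since $M$ has non-parallel Killing fields, Bochner's theorem gives $\Lambda>0$. We scale $g$ so that $\Lambda=1$. A dot denotes $d/dt$.

\subsection{Cohomogeneity One Einstein Equation}
\label{equation}
Let $(\omega_{AB})_{0\leq A,B\leq n}$ be the Maurer--Cartan form of $G$. Put $\theta=\omega_{01}$, $\sigma_j=\omega_{0,j+1}$ and $\tau_j=\omega_{1,j+1}$. Up to terms containing the $\mathfrak{so}(m)$-components,
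\begin{equation}
\label{structure}
d\theta=\sum_j\sigma_j\wedge\tau_j,\qquad d\sigma_j=-\theta\wedge\tau_j,\qquad d\tau_j=\theta\wedge\sigma_j.
\end{equation}
A geodesic normal to the orbits identifies the regular part of $M$ with $(0,T)\times G/K$, and there $g=dt^2+g_t$. We place $Q_{n-1}$ at $t=T$.

The isotropy representation has two equivalent summands, so $g_t$ is not diagonal by symmetry alone. As in \cite{Da}, the mixed Einstein equation removes the off-diagonal term.

\begin{proposition}
The identification can be chosen so that $g$ has the form \eqref{metric}, with $b\to0$ as $t\to0$.
\end{proposition}
\begin{proof}
The isotropy representation is $\mathbb{R}\oplus\mathbb{R}^m\oplus\mathbb{R}^m$, and $\mathbb{R}^m$ is absolutely irreducible because $m\geq3$. Hence
$$
g_t=h^2\theta^2+\sum_j(\sigma_j,\tau_j)P(\sigma_j,\tau_j)^T
$$
for a positive symmetric $2\times2$ matrix $P(t)$. The Einstein equation is an analytic ODE for $(h,P)$, so these functions are analytic on $(0,T)$.

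Let $\xi$ be the invariant vector field dual to $\theta$. It generates the right action of $SO(2)$, which preserves $\theta$ and rotates each pair $(\sigma_j,\tau_j)$. Let $L$ be the shape operator of the orbits. The field $L\xi=(\dot h/h)\xi$ is divergence free, and $\trace L$ is constant on each orbit. By the Codazzi equation, $\ricci(\partial_t,\xi)=0$ is therefore equivalent to $\langle L,\mathcal{L}_\xi g_t\rangle=0$. This reads $\trace(J[P^{-1},\dot P])=0$, where $J$ is rotation by $\pi/2$. The commutator is a multiple of $J$, so $P$ and $\dot P$ commute.

Thus the eigenspaces of $P$ are constant on any interval where its eigenvalues are distinct. They are distinct near $t=0$, where an $m$-sphere collapses and exactly one eigenvalue tends to zero. A constant rotation makes $P$ diagonal near $t=0$, and analyticity makes it diagonal everywhere.
\end{proof}

Define
\begin{equation}
\label{variables}
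\begin{gathered}
x=\log\frac ab,\qquad \eta=\frac{\dot h}h,\qquad \mu=\frac{\dot a}a+\frac{\dot b}b,\qquad \delta=\dot x,\qquad H=\eta+m\mu,\\
C=\frac h{ab},\qquad S=\frac{2\cosh x}h,\qquad E=\frac{2\sinh x}h.
\end{gathered}
\end{equation}
Then $H$ is the mean curvature of the orbits, $C>0$ and $S>|E|$. Differentiation gives
\begin{equation}
\label{kinematic}
\dot C=(\eta-\mu)C,\qquad \dot S=-\eta S+\delta E,\qquad \dot E=-\eta E+\delta S.
\end{equation}

\begin{proposition}
The Einstein equation implies
\begin{equation}
\label{einstein}
\begin{split}
\dot\eta+H\eta&=\tfrac m2(C^2-E^2)-1,\\
\dot\mu+H\mu&=mSC-C^2-2,\\
\dot\delta+H\delta&=E(S-mC),\\
\dot H&=-1-\eta^2-\tfrac m2(\mu^2+\delta^2),
\end{split}
\end{equation}
together with the conservation law
\begin{equation}
\label{conservation}
mSC=2+2\eta\mu+\left(m-\tfrac12\right)\mu^2+\tfrac12(C^2+E^2-\delta^2).
\end{equation}
\end{proposition}
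\begin{proof}
The Ricci endomorphism $r$ of $g_t$ has eigenvalues (see \cite[Chapter 7]{Be} or \cite{DS})
$$
r_h=\frac m2\,\frac{h^4-(a^2-b^2)^2}{a^2b^2h^2},\qquad
r_a=\frac m{a^2}+\frac{a^4-b^4-h^4}{2a^2b^2h^2},\qquad
r_b=\frac m{b^2}+\frac{b^4-a^4-h^4}{2a^2b^2h^2}.
$$
Hence $r_h=\frac m2(C^2-E^2)$, $r_a+r_b=mSC-C^2$ and $r_a-r_b=E(S-mC)$. Substitute these in the equations
$$
\dot L+HL=r-\mathrm{id},\qquad \dot H=-1-\trace(L^2),\qquad H^2-\trace(L^2)=\trace(r)-2m
$$
of \cite{EW}.
\end{proof}

Since $2\eta\mu+m\mu^2=(H^2-\eta^2)/m$, the conservation law gives
\begin{equation}
\label{conservation2}
mSC+\frac{\delta^2}2\leq2+\frac{H^2}m+\frac{C^2+E^2}2.
\end{equation}

\subsection{Smoothness at the Singular Orbits}
Let $\rho=T-t$. For the two actions in \eqref{cases}, the smoothness conditions of \cite{EW,VZ} are as follows. Case I is also treated in \cite{CR}.
\begin{itemize}
\item At $t=0$, the functions $a$ and $h$ are smooth and even, with $a(0)=h(0)>0$. The function $b$ is smooth and odd, with $\dot b(0)=1$.
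\item At $\rho=0$, the function $h$ is smooth and odd, with $h=k\rho+O(\rho^3)$. The functions $a^2+b^2$ and $\rho^{-2/k}(a^2-b^2)$ are smooth and even, and $a=b>0$.
\end{itemize}
The exponent $2/k$ arises because the isotropy circle of $Q_{n-1}$ acts with weight $k$ on the normal plane and with weight $2$ on the traceless part of $P$.

It follows that as $t\to0$,
\begin{equation}
\label{left}
\mu,\ C,\ S,\ E,\ -\delta=\frac1t+O(t),\qquad \eta=O(t),\qquad H=\frac mt+O(t).
\end{equation}
As $\rho\to0$,
\begin{equation}
\label{right}
h\eta\to-k,\qquad \mu=O(\rho),\qquad hS\to2,\qquad x=\rho^{2/k}\varphi(\rho^2)
\end{equation}
for a smooth function $\varphi$. By \eqref{einstein}, $H$ decreases strictly from $+\infty$ to $-\infty$.

\subsection{The K\"ahler Subsystem}
Define
\begin{equation}
U=\mu-C,\qquad V=\delta+E.
\end{equation}
Both functions extend to smooth odd functions at $t=0$. By \eqref{right}, the leading terms of $\delta$ and $E$ cancel at $\rho=0$. Hence
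\begin{equation}
\label{Vends}
V=O(t)\ \text{ as } t\to0,\qquad V=O(\rho^2)\ \text{ as }\rho\to0.
\end{equation}

\begin{proposition}
The functions $U$ and $V$ satisfy
\begin{equation}
\label{UV}
\begin{split}
\dot U&=\left(\eta-\tfrac12U\right)U+\tfrac12(E-\delta)V,\\
\dot V&=mEU+(S-H)V.
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{kinematic} and \eqref{einstein},
$$
\dot V=(S-H)\delta+E(S-mC-\eta)=(S-H)V+E(H-\eta-mC).
$$
This is the second equation. Next,
$$
\dot U=-H\mu+mSC-2-C^2-C(\eta-\mu).
$$
Eliminating $mSC-2$ with \eqref{conservation} gives $\dot U=\eta U-\frac12U^2+\frac12(E^2-\delta^2)$.
\end{proof}

Along a given metric, we regard \eqref{UV} as a linear system for $(U,V)$ with smooth coefficients on $(0,T)$. In particular, if $U$ and $V$ vanish at the same point, then they vanish identically.

\begin{proposition}
\label{kahler}
If $V\equiv0$, then $g$ is standard.
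\end{proposition}
\begin{proof}
We have $E>0$ near $t=0$. So \eqref{UV} gives $U=0$ there, and hence $U\equiv0$.

Consider the orthogonal almost complex structure on the regular part whose $(1,0)$-forms are spanned by $dt+ih\theta$ and the forms $a\sigma_j+ib\tau_j$. Its fundamental form is $h\,dt\wedge\theta+ab\sum_j\sigma_j\wedge\tau_j$. This equals $d(ab\,\theta)$ because $U=0$. By \eqref{structure}, modulo the ideal of $(1,0)$-forms,
$$
d(dt+ih\theta)\equiv0,\qquad d(a\sigma_j+ib\tau_j)\equiv-iahV\,\theta\wedge\sigma_j=0.
$$
Thus the structure is integrable and parallel. In smooth charts it is bounded with bounded derivatives. The singular orbits have codimension at least two, so it extends to a parallel complex structure on $M$.

Therefore $g$ is K\"ahler--Einstein with $c_1>0$. A compact K\"ahler manifold with $c_1>0$ that is diffeomorphic to $\CP^n$ is biholomorphic to it \cite{HK}. The same is true of $Q_n$ for $n\geq3$ \cite{Bri}. A positive K\"ahler--Einstein metric is unique up to scaling and automorphisms \cite{BM}, so $g$ is standard.
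\end{proof}

\section{Two Invariant Sets}
\label{invariantsets}
In this section we prove Theorem \ref{main2}. We first determine how a non-standard solution leaves the singular orbit at $t=0$.

\begin{proposition}
\label{start}
If $g$ is not standard, then $(U,V)=(u,u)\,t+O(t^3)$ for some $u\neq0$.
\end{proposition}
\begin{proof}
Let $y=(U,V)^T$. By \eqref{left}, system \eqref{UV} has the form
$$
t\dot y=(M_0+O(t^2))y,\qquad M_0=\begin{bmatrix}0&1\\m&1-m\end{bmatrix}.
$$
The eigenvalues of $M_0$ are $1$ and $-m$, and $(1,1)^T$ spans the first eigenspace. Since $y$ is smooth and odd, it has the stated expansion for some $u\in\mathbb{R}$.

Choose a Euclidean norm in which the eigenvectors are orthogonal. Then $|y|/t$ satisfies $\frac d{dt}(|y|/t)\leq O(t)\,|y|/t$ wherever $y\neq0$. If $u=0$, Gronwall's inequality gives $y\equiv0$, and Proposition \ref{kahler} applies.
\end{proof}

\begin{lemma}
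\label{trap}
On an interval where $E>0$, a solution cannot leave either of the sets
$$
\Omega_-=\{U<0,\ V<0\},\qquad \Omega_+=\{U>0,\ V>0,\ E-\delta>0\}
$$
as $t$ increases.
\end{lemma}
\begin{proof}
The functions $U$ and $V$ cannot vanish together. In $\Omega_-$ we have $E-\delta=2E-V>0$. So \eqref{UV} gives $\dot U<0$ where $U=0>V$, and $\dot V<0$ where $V=0>U$. The solution therefore stays in $\Omega_-$.

For $\Omega_+$, equations \eqref{kinematic} and \eqref{einstein} give
$$
\frac d{dt}(E-\delta)=-(S+H)(E-\delta)+mE(U+2C).
$$
The last term is positive when $U\geq0$, so $E-\delta$ is still positive at a first exit time. Then $\dot U>0$ where $U=0<V$, and $\dot V>0$ where $V=0<U$. Hence there is no exit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $a\neq b$ on $(0,T)$, then $E>0$ there. Suppose $g$ is not standard. By Proposition \ref{start} and \eqref{left}, the solution starts in $\Omega_-$ or $\Omega_+$. By Lemma \ref{trap}, $U$ and $V$ have the same strict sign on all of $(0,T)$. Near $T$ we have $S-H>0$, so \eqref{UV} shows that $|V|$ is increasing there. This contradicts \eqref{Vends}.

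Now assume non-negative sectional curvature. Since $-\ddot a/a$ and $-\ddot b/b$ are sectional curvatures, $a$ and $b$ are concave. From $\dot a(0)=0$ we get $\dot a\leq0$. At $t=T$ we have $a=b$ and $\mu=0$, so $\dot b(T)=-\dot a(T)\geq0$, and hence $\dot b\geq0$ throughout. Thus $a-b$ is non-increasing and vanishes at $T$. It is analytic and not identically zero, so it is positive on $(0,T)$.
\end{proof}

\section{Uniqueness in High Dimensions}
\label{high}
We now make no assumption on the sign of $E$. The goal is to prove $V\equiv0$ by the maximum principle.

\subsection{A Second Order Equation}
\begin{proposition}
\label{second}
The function $V$ satisfies
\begin{equation}
\label{Vequation}
\mathcal{L}V:=\ddot V+\left(H+\tfrac12U\right)\dot V-\Pi V=0,
\end{equation}
where
\begin{equation}
\label{Pi}
\Pi=(S-\eta)^2+1-mSC+\tfrac m2\left(\mu^2+\delta^2+E^2-\delta E\right)+\delta E+\tfrac12U(S-H).
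\end{equation}
\end{proposition}
\begin{proof}
Let $F=mEU=\dot V-(S-H)V$. By \eqref{kinematic} and \eqref{UV},
\begin{align*}
\dot F&=mU\left(-\eta E+(V-E)S\right)+mE\left(\left(\eta-\tfrac12U\right)U+\tfrac12(E-\delta)V\right)\\
&=-\left(S+\tfrac12U\right)F+m\left(SU+\tfrac12E(E-\delta)\right)V.
\end{align*}
Substituting $F=\dot V-(S-H)V$ gives \eqref{Vequation} with
$$
\Pi=\dot S-\dot H+\left(S+\tfrac12U\right)(S-H)+mSU+\tfrac m2E(E-\delta).
$$
Now use \eqref{kinematic}, \eqref{einstein} and the identity $mSU-SH=-S\eta-mSC$.
\end{proof}

\begin{remark}
The computation does not divide by $E$. Hence \eqref{Vequation} is regular on the orbits with $a=b$, which every non-standard solution has by Theorem \ref{main2}.
\end{remark}

\subsection{The Size of the Circle}
The favorable term $S^2$ in $\Pi$ is large when the circle generated by $\xi$ is short. We measure the relative size of this circle by
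\begin{equation}
\label{zeta}
z=\frac CS=\frac{h^2}{a^2+b^2},\qquad \zeta=-\frac{\dot z}{2z}=-\eta+\frac{\mu+\delta\tanh x}2.
\end{equation}
Note that $z(0)=1$ and $z(T)=0$. Since $\tanh x=E/S$, system \eqref{einstein} gives
\begin{equation}
\label{zetaequation}
2(\dot\zeta+H\zeta)=mSC-(m+1)C^2+(m+1-mz)E^2+\frac{\delta^2}{\cosh^2x}.
\end{equation}

\begin{proposition}
\label{monotone}
We have $\zeta\geq0$ wherever $z<\frac m{m+1}$.
\end{proposition}
\begin{proof}
Otherwise $z$ is increasing at a point where $z<\frac m{m+1}$. Since $z(0)=1$, it has an earlier interior minimum with value below $\frac m{m+1}$. At that minimum $\zeta=0$ and $\dot\zeta\leq0$. But the right side of \eqref{zetaequation} is at least $SC(m-(m+1)z)>0$ there.
\end{proof}

The next estimate is where the value of $k$ matters. It uses only $k\leq2$.

\begin{lemma}
\label{end}
Let $m\geq32$. Wherever $H\leq-4$,
$$
S\geq\frac{|H|}5,\qquad z\leq\frac5m.
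$$
\end{lemma}
\begin{proof}
Let $\Theta=\eta+H+2S$. Since $hS=2\cosh x$, system \eqref{einstein} gives
\begin{equation}
\label{Theta}
\frac d{dt}(h\Theta)=h\left(\tfrac m2(C^2-\mu^2)-\tfrac m2(\delta^2+E^2)+2\delta E-2\right).
\end{equation}
By \eqref{right}, $h\Theta\to4-2k\geq0$ as $t\to T$. Let $(t_1,T)$ be the maximal interval on which
\begin{equation}
\label{bootstrap}
H<-4,\qquad z<\tfrac12,\qquad -\eta<3S.
\end{equation}
It is non-empty by \eqref{right}, and $t_1>0$.

We first show that $\Theta\geq0$ on this interval. If $\eta\mu>0$, then $\eta$ and $\mu$ are both negative, because $H<0$. Hence $2\eta\mu\leq6S|\mu|$ in all cases. Multiplying \eqref{conservation} by $z$ gives
$$
mC^2\leq1+6C|\mu|+\tfrac m2\mu^2+\tfrac14(C^2+E^2).
$$
Use $6C|\mu|\leq3C^2+3\mu^2$, together with $m-\frac{13}4\geq\frac{3m}4\geq\frac m2+3$. The result is
$$
\tfrac{3m}4(C^2-\mu^2)\leq1+\tfrac14E^2.
$$
In particular $\frac m2(C^2-\mu^2)\leq1+E^2$, so the right side of \eqref{Theta} is negative. Thus $h\Theta$ decreases to a non-negative limit, and $\Theta\geq0$ on $[t_1,T)$.

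Next we bound $S$ on $[t_1,T)$. By Proposition \ref{monotone}, $2\eta\leq\mu+|\delta|$. Since $\mu=(H-\eta)/m$ and $H<0$, it follows that $\eta\leq|\delta|/2$. From \eqref{conservation2}, $|E|<S$ and $C\leq S/2$, we get
$$
\delta^2\leq4+\frac{2H^2}m+\frac54S^2,\qquad\text{so}\qquad |\delta|\leq2+\frac{|H|}4+\frac98S.
$$
Therefore, using $|H|\geq4$,
$$
2S\geq|H|-\eta\geq\tfrac78|H|-1-\tfrac9{16}S\geq\tfrac58|H|-\tfrac9{16}S.
$$
Hence $S\geq\frac{10}{41}|H|\geq\frac15|H|$.

Dividing \eqref{conservation2} by $S^2$ gives, at any point,
\begin{equation}
\label{zbound}
mz\leq\frac{2+H^2/m}{S^2}+\frac{z^2+1}2.
\end{equation}
On $[t_1,T)$ the right side is at most $\frac{25}8+\frac{25}{32}+\frac58<5$. At $t_1$ we thus have $z\leq\frac5m<\frac12$ and $-\eta\leq2S+H<3S$. Only the first condition in \eqref{bootstrap} can fail there, so $H(t_1)=-4$. Since $H$ is decreasing, the proof is complete.
\end{proof}

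\begin{lemma}
\label{middle}
Let $m\geq32$. Wherever $H\geq-4$, we have $S\geq\frac45e^{-H-4}$. Moreover, for every $H_0\geq4$ there is a constant $A_0$, depending only on $H_0$, such that if $m>2A_0$, then
$$
z\leq\frac{A_0}m\quad\text{wherever }H\leq H_0.
$$
\end{lemma}
\begin{proof}
By \eqref{kinematic} and \eqref{einstein},
$$
\left|\frac{\dot S}S\right|\leq|\eta|+|\delta|\leq1+\frac{\eta^2+\delta^2}2\leq-\dot H.
$$
Integrate from the orbit with $H=-4$, where $S\geq\frac45$ by Lemma \ref{end}. This proves the first claim.

Let $s=\frac45e^{-H_0-4}$ and $A_0=\max\{3s^{-2}+1,H_0^2\}$. Suppose $m>2A_0$. At a point with $-4\leq H\leq H_0$ and $z\leq\frac12$, inequality \eqref{zbound} gives $z\leq A_0/m<\frac12$. The same bound holds for $H\leq-4$ by Lemma \ref{end}. By continuity it holds wherever $H\leq H_0$.
\end{proof}

\subsection{The Supersolution}
Let $v=h(ab)^m$, so that $\dot v/v=H$. For constants $0<\lambda\leq\frac1{10}$ and $|\kappa|\leq1$, consider
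$$
\phi=v^{-\lambda}z^{\kappa/2},\qquad B=-\frac{\dot\phi}\phi=\lambda H+\kappa\zeta.
$$
Then $\mathcal{L}\phi=-\cE\phi$, where
\begin{equation}
\label{E}
\cE=\lambda(\dot H+H^2)+\kappa(\dot\zeta+H\zeta)+\tfrac12UB-B^2+\Pi.
\end{equation}
We want $\cE>0$. The variables are unbounded, so we measure all errors against
\begin{equation}
\cN=1+S^2+\zeta^2+H^2+m(C^2+\delta^2+E^2).
\end{equation}

\begin{proposition}
\label{expansion}
There is an absolute constant $A$ such that
$$
\cE\geq\cE_0-\frac A{\sqrt m}\,\cN
$$
on $(0,T)$, where
\begin{equation}
\label{E0}
\begin{split}
\cE_0={}&S^2+(1-\lambda-\kappa^2)\zeta^2-2\lambda\kappa H\zeta+\lambda(1-\lambda)H^2-(1-\kappa+\lambda)\\
&+\tfrac m2\left((1-\lambda)\delta^2-\delta E+(1+\kappa-\kappa z)E^2-\kappa C^2\right).
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
In this proof, all implied constants are absolute. From \eqref{zeta} and $H=\eta+m\mu$,
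$$
\left(m+\tfrac12\right)\mu=H+\zeta-\tfrac12\delta\tanh x.
$$
Hence
$$
\mu=O\left(\sqrt\cN/m\right),\qquad C,\ \delta,\ E,\ U,\ \eta+\zeta=O\left(\sqrt{\cN/m}\right).
$$
Write $\approx$ for equality up to $O(\cN/\sqrt m)$. The conservation law \eqref{conservation} gives $mSC\approx2$. Then \eqref{einstein}, \eqref{zetaequation} and \eqref{Pi} give
\begin{align*}
\dot H+H^2&\approx H^2-1-\zeta^2-\tfrac m2\delta^2,\\
\dot\zeta+H\zeta&\approx1+\tfrac m2\left((1-z)E^2-C^2\right),\\
\Pi&\approx(S+\zeta)^2-1+\tfrac m2\left(\delta^2+E^2-\delta E\right).
\end{align*}
The term containing $z$ is kept exactly, so no upper bound on $z$ is needed. Also $UB\approx0$. Substitution in \eqref{E} yields $\cE\approx\cE_0+2S\zeta$.

If $z<\frac m{m+1}$, then $S\zeta\geq0$ by Proposition \ref{monotone}. Otherwise $S\leq2C$, and so $S\zeta\approx0$.
\end{proof}

We now fix the absolute constants
\begin{equation}
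\label{constants}
s_0=\tfrac45e^{-8},\qquad \lambda=\frac{s_0^2}8,\qquad H_0=\sqrt{\frac8\lambda},
\end{equation}
and take $A_0$ from Lemma \ref{middle}. Let $t_0$ be the time at which $H=H_0$. We use different values of $\kappa$ on the two sides of $t_0$. The negative value gives the term $mC^2$ a good sign where the circle may be long.

\begin{lemma}
\label{positive}
There is an absolute constant $m_0$ such that for $m\geq m_0$:
\begin{enumerate}
\item $\cE>0$ on $(0,t_0]$ if $\kappa=-\frac14$;
\item $\cE>0$ on $[t_0,T)$ if $\kappa=1-2\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the elementary inequality
\begin{equation}
\label{elementary}
\tfrac9{10}\delta^2-\delta E+\tfrac34E^2\geq\tfrac14(\delta^2+E^2).
\end{equation}

Let $\kappa=-\frac14$ and $H\geq H_0$. The cross term in \eqref{E0} is $\frac\lambda2H\zeta\geq-\frac\lambda4(H^2+\zeta^2)$. With $\lambda\leq\frac1{10}$ and \eqref{elementary}, we obtain
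$$
\cE_0\geq S^2+\tfrac12\zeta^2+\tfrac\lambda2H^2-\tfrac32+\tfrac m8(\delta^2+E^2+C^2).
$$
Since $\lambda H^2\geq8$, we have $\frac\lambda2H^2-\frac32\geq\frac\lambda4H^2+\frac12$. Hence $\cE_0\geq\frac\lambda4\cN$.

Let $\kappa=1-2\lambda$ and $H\leq H_0$. Assume $m>2A_0$, so that $z\leq A_0/m<1$ by Lemma \ref{middle}. The terms of \eqref{E0} in $\zeta$ and $H$ satisfy
$$
\lambda\left((3-4\lambda)\zeta^2-2(1-2\lambda)H\zeta+(1-\lambda)H^2\right)\geq\tfrac\lambda2(\zeta^2+H^2),
$$
because $(1-2\lambda)^2\leq(\frac52-4\lambda)(\frac12-\lambda)$. With \eqref{elementary},
$$
\cE_0\geq S^2+\tfrac\lambda2(\zeta^2+H^2)-3\lambda+\tfrac m8(\delta^2+E^2)-\tfrac m2C^2.
$$
If $|H|\geq4$, then $\frac\lambda2H^2-3\lambda\geq\frac\lambda4H^2+\lambda$. If $|H|\leq4$, then $S^2\geq s_0^2=8\lambda$ by Lemma \ref{middle}, so $S^2-3\lambda\geq\frac12S^2+\lambda$. In both cases $\cE_0\geq\frac\lambda4\cN-mC^2$. Finally,
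$$
mC^2=mz^2S^2\leq\frac{A_0^2}m\,\cN.
$$

By Proposition \ref{expansion}, on both intervals
$$
\cE\geq\left(\frac\lambda4-\frac{A_0^2}m-\frac A{\sqrt m}\right)\cN.
$$
This is positive for all large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $m\geq m_0$, where $m_0>2A_0$ is as in Lemma \ref{positive}. Define a continuous positive function on $(0,T)$ by
$$
\phi=\begin{cases}
v^{-\lambda}\,(z/z(t_0))^{-1/8},&t\leq t_0,\\
v^{-\lambda}\,(z/z(t_0))^{1/2-\lambda},&t\geq t_0.
\end{cases}
$$
By Lemma \ref{positive}, $\mathcal{L}\phi<0$ on each of the two pieces, including one-sidedly at $t_0$. Since $z(t_0)<\frac12$, Proposition \ref{monotone} gives $\zeta(t_0)\geq0$. Therefore
\begin{equation}
\label{kink}
\dot\phi(t_0+)-\dot\phi(t_0-)=-\left(\tfrac54-2\lambda\right)\zeta(t_0)\,\phi(t_0)\leq0.
\end{equation}

As $t\to0$ we have $v\to0$ and $z\to1$, so $\phi\to\infty$. As $\rho\to0$, the function $\phi$ is comparable to $\rho^{1-3\lambda}$. By \eqref{Vends}, $V/\phi$ tends to zero at both ends.

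Suppose $V\not\equiv0$. Then for one choice of sign, $\pm V/\phi$ attains a positive maximum $c$ at some $t_*\in(0,T)$. The function $w=\pm V-c\phi$ is non-positive and vanishes at $t_*$. By Proposition \ref{second}, it satisfies $\mathcal{L}w>0$ on each piece.

We claim that $\dot w(t_*)=0$. This is clear if $t_*\neq t_0$. If $t_*=t_0$, then maximality gives $\dot w(t_0-)\geq0\geq\dot w(t_0+)$, while \eqref{kink} gives $\dot w(t_0+)\geq\dot w(t_0-)$. So both one-sided derivatives vanish.

It follows that $\ddot w(t_*)=\mathcal{L}w(t_*)>0$, one-sidedly if $t_*=t_0$. Then $w$ is positive at nearby points, which is a contradiction. Hence $V\equiv0$, and $g$ is standard by Proposition \ref{kahler}. The theorem holds with $N=m_0+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG}
A.~L.~A. de Araujo, B.~Grajales, and L.~Grama.
Cohomogeneity one Einstein metrics on complex projective spaces.
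arXiv:2605.28539, 2026.

\bibitem{BM}
S.~Bando and T.~Mabuchi.
Uniqueness of Einstein K\"ahler metrics modulo connected group actions.
In {\em Algebraic Geometry, Sendai, 1985}, Adv. Stud. Pure Math. 10, pages 11--40, 1987.

\bibitem{Be}
A.~L. Besse.
{\em Einstein Manifolds}.
Springer-Verlag, Berlin, 1987.

\bibitem{Bo98}
C.~B\"ohm.
Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces.
{\em Invent. Math.}, 134:145--176, 1998.

\bibitem{Bo99}
C.~B\"ohm.
Non-existence of cohomogeneity one Einstein metrics.
{\em Math. Ann.}, 314:109--125, 1999.

\bibitem{Bri}
E.~Brieskorn.
Ein Satz \"uber die komplexen Quadriken.
{\em Math. Ann.}, 155:184--193, 1964.

\bibitem{Br}
K.~Broder.
Cohomogeneity-one Einstein metrics on closed $4$-manifolds.
arXiv:2605.24859, 2026.

\bibitem{CR}
G.~Cao-Labora and A.~Rodr\'iguez-V\'azquez.
Inhomogeneous Einstein metrics on complex projective spaces.
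arXiv:2608.16880, 2026.

\bibitem{Ch19}
H.~Chi.
Invariant Ricci-flat metrics of cohomogeneity one with Wallach spaces as principal orbits.
arXiv:1903.01643, 2019.

\bibitem{Ch25}
H.~Chi.
Non-existence of cohomogeneity one Einstein metrics of two summands.
arXiv:2505.06631, 2025.

\bibitem{CGLP}
M.~Cveti\v{c}, G.~W. Gibbons, H.~L\"u, and C.~N. Pope.
Ricci-flat metrics, harmonic forms and brane resolutions.
{\em Comm. Math. Phys.}, 232:457--500, 2003.

\bibitem{Da}
B.~Dammerman.
Diagonalizing cohomogeneity-one Einstein metrics.
{\em J. Geom. Phys.}, 59:1271--1284, 2009.

\bibitem{DS}
A.~S. Dancer and I.~A.~B. Strachan.
Einstein metrics on tangent bundles of spheres.
{\em Classical Quantum Gravity}, 19:4663--4670, 2002.

\bibitem{EW}
J.-H. Eschenburg and M.~Y. Wang.
The initial value problem for cohomogeneity one Einstein metrics.
{\em J. Geom. Anal.}, 10:109--137, 2000.

\bibitem{HK}
F.~Hirzebruch and K.~Kodaira.
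On the complex projective spaces.
{\em J. Math. Pures Appl.}, 36:201--216, 1957.

\bibitem{NW}
J.~Nienhaus and M.~Wink.
Einstein metrics on the ten-sphere.
arXiv:2303.04832, 2023.

\bibitem{St}
M.~B. Stenzel.
Ricci-flat metrics on the complexification of a compact rank one symmetric space.
{\em Manuscripta Math.}, 80:151--163, 1993.

\bibitem{VZ}
L.~Verdiani and W.~Ziller.
Smoothness conditions in cohomogeneity one manifolds.
{\em Transform. Groups}, 27:311--342, 2022.

\bibitem{Wa}
Q.~S. Wang.
Doubly warped product Einstein metrics on spheres.
arXiv:2606.05519, 2026.

\bibitem{Zi}
W.~Ziller.
Homogeneous Einstein metrics on spheres and projective spaces.
{\em Math. Ann.}, 259:351--358, 1982.

\end{thebibliography}
\end{document}
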